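\documentclass[12pt]{amsart}

\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\mcA}{\mathcal A}
\newcommand{\mcB}{\mathcal B}
\newcommand{\bdd}{\partial}

\begin{document}

\title[Bridge surfaces and knot distance]{A short proof that multiple
bridge surfaces restrict knot distance}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $P$ be a bridge surface, other than a 4-times punctured sphere, for a
nontrivial knot $K$ in a closed irreducible orientable 3-manifold. Tomova
proved that a second bridge surface $Q$ either comes from $P$ by
stabilizations, meridional stabilizations and perturbations, or satisfies
$d(K,P)\leq 2-\chi(Q-K)$. We give a short proof, which also covers Heegaard
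surfaces of the knot exterior. The sweep-out by $Q$ is replaced by an
isotopy that shrinks one disk on each side of $Q$, and all bounds on
distance come from a single Euler characteristic count.
\end{abstract}

\maketitle

\section{Introduction and Preliminaries}

Hempel \cite{He} measured the complexity of a Heegaard splitting by the
distance between its two disk sets in the curve complex. A splitting of
large distance excludes essential surfaces of small genus, by Hartshorn
\cite{Ha}, and unrelated splittings of small genus, by Scharlemann and
Tomova \cite{ST1}. For a bridge surface $P$ of a knot $K$ there is an
analogous distance $d(K,P)$. Bachman and Schleimer \cite{BS} proved the
analogue of the first result, and Tomova \cite[Theorem 10.3]{To1} that of
the second. We give a new proof of Tomova's theorem.

\medskip

{\bf Theorem:} {\em Let $M$ be a closed irreducible orientable 3-manifold,
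$K\subset M$ a nontrivial knot, and $P$ a bridge surface for $K$, with
$|P\cap K|\geq 6$ if $P$ is a sphere. Let $Q$ be a bridge surface for $K$ or
a Heegaard surface for its exterior. If $Q$ is not equivalent to $P$, then
$d(K,P)\leq 2-\chi(Q-K)$.}

\medskip

Here $Q$ is equivalent to $P$ if it is obtained from $P$ by stabilizations,
meridional stabilizations, perturbations and isotopy; see Section
\ref{sec:main}. The statement in \cite{To1} attaches the condition of
inequivalence only to bridge surfaces $Q$, but it is needed for Heegaard
surfaces too. Indeed, tubing a 6-times punctured bridge sphere along its
three upper bridges gives a genus 3 Heegaard surface for the exterior, and
such spheres can have arbitrarily large distance \cite{IS}.

\medskip

{\bf Corollary:} {\em If $d(K,P)>2-\chi(P-K)$, then every bridge surface for
$K$ whose genus and number of punctures do not exceed those of $P$ is
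isotopic to $P$.}

\medskip

Nearly all of \cite{To1} is devoted to the case in which $Q$ is c-weakly
incompressible. The proof there uses edge slides, a long induction on
boundary compressions in a handlebody, a labeling of the
Rubinstein--Scharlemann graphic, and a version of Sperner's lemma. Li
\cite{Li} gave another proof of the theorem of \cite{ST1}, where there is no
knot. The shortest argument for bridge surfaces that we know of is due to
Johnson and Tomova \cite[Theorem 4.4]{JT}. It also uses the graphic. It
omits the case of a twice punctured torus $P$, and in place of equivalence
it concludes that $Q$ can be compressed and cut-compressed to a surface with
a component parallel to $P$.

Our proof uses no spines, graphic, edge slides or boundary compressions. We
fix a collar of $P$ that contains no puncture of $Q$. A disk can be shrunk
until it misses the collar, so $Q$ moves from a position where a c-disk on
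one side misses the collar to a position where a c-disk on the other side
does. Unless $Q$ is isotopic to $P$, connectedness of the interval gives an
intermediate position in which $Q$ still crosses the collar after its
inessential intersections with the levels are removed. One count,
Proposition \ref{prop:count}, then bounds the distance. The same count
handles essential surfaces, including spheres and annuli, and it treats all
$P$ alike.

This occupies Sections \ref{sec:surgery}--\ref{sec:labels}. They quote only
Waldhausen's description of incompressible surfaces in a product and Cerf's
description of a generic path of functions. Section \ref{sec:main} deduces
the general case. Like \cite{To1}, it relies on the weak reduction theorems
of \cite{To2} and \cite{CG}, the latter in the form given in \cite{Mo}.
These concern a single surface and do not involve distance.

Several ideas are borrowed. Counting Euler characteristic between levels is
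the method of \cite{BS}, \cite{Li} and \cite{JT}. Our labels are adapted
from those of \cite{ST1}, \cite{To1} and especially \cite{Li}. The shrinking
isotopy comes from a proof of a version of Haken's lemma that Taylor and
Tomova \cite[Section 4]{TT} attribute to Johnson. What we add is the use of
this isotopy in place of a sweep-out, and a form of the count that allows
two saddles on one level.

\section{Surgery along disks that meet the knot at most once}
\label{sec:surgery}

\begin{notation}
Throughout, $M$, $K$ and $P$ are as in the Theorem. We write $N(\cdot)$ for
a regular neighborhood, $M_K$ for the exterior of $K$, and $Z_K=Z\cap M_K$.
Surfaces are embedded, orientable and transverse to $K$, and their points on
$K$ are {\em punctures}. Isotopies are isotopies of the pair $(M,K)$.
\end{notation}

\begin{defin}
A disk is {\em small} if it has at most one puncture, and a sphere is {\em
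small} if it has at most two. A ball is {\em trivial} if it misses $K$ or
meets it in one unknotted arc.

A simple closed curve on a surface $F$ is {\em inessential} if it bounds a
small disk in $F$, and {\em essential} otherwise. A {\em c-disk} for $F$ is
a small disk $D$ such that $D\cap F=\bdd D$ is essential in $F$. It is a
{\em cut disk} if it is punctured and a {\em compressing disk} if not. The
surface is {\em incompressible} if it has no compressing disk, and {\em
c-incompressible} if it has no c-disk.

A connected separating surface is {\em c-strongly compressible} if it has
disjoint c-disks on opposite sides. It is {\em c-weakly incompressible} if
it has c-disks on both sides but is not c-strongly compressible. The same
definition with compressing disks gives {\em weakly incompressible}.
\end{defin}

Spheres in $M$ separate, so no sphere has exactly one puncture. Thus two
small disks that together form a sphere have equally many punctures. We call
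this {\em parity}.

Let $D$ be a small disk with $D\cap F=\bdd D$. {\em Surgery} along $D$
replaces an annular neighborhood of $\bdd D$ in $F$ by two copies of $D$. It
preserves $\chi(F_K)$ if $D$ is punctured and raises it by 2 if not. A
closed connected surface $S$ has $\chi(S_K)\leq 2$, and $\chi(S_K)\leq 0$ if
it is punctured. So if $F$ is closed and connected, each component $F'$ of
the result satisfies
\begin{equation}\label{eq:chi}
\chi(F'_K)\geq\chi(F_K).
\end{equation}

Suppose also that $\bdd D$ bounds a small disk $D'\subset F$. Then the
result consists of a small sphere parallel to $D\cup D'$ and one other
component $F'$. If the sphere bounds a trivial ball, there are two
possibilities. Either the ball contains $F'$, and then $F$ lies in a trivial
ball, or pushing $D'$ across the ball is an isotopy from $F$ to $F'$
supported near the ball. We call this isotopy a {\em swap}.

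\begin{rmk}\label{rmk:cut}
If $F'$ is the result of surgery on $F$ along a cut disk, then compressing
disks for $F'$ may be regarded as compressing disks for $F$. Indeed, $F$ is
recovered by attaching a tube along an arc of $K$, and a thin enough tube
misses the given disks. If the boundary of one of them were inessential in
$F$, it would bound an unpunctured disk in $F$ by parity. That disk could
not contain the tube, so it would lie in $F'$.
\end{rmk}

The rest of this section consists of standard facts.

\begin{lemma}\label{lem:innermost}
Let $D$ be a small disk that meets a closed surface $F$ transversely in
circles, one of which may be $\bdd D$. If some circle is essential in $F$,
then one of the circles bounds a c-disk for $F$ that lies arbitrarily near
$D\cup F$ and has no more punctures than $D$.
\end{lemma}

\begin{proof}
Pass to an innermost subdisk $D'\subset D$ whose boundary is essential in
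$F$. If its interior meets $F$, some circle of intersection bounds a small
disk $E\subset F$ with interior disjoint from $D'$. Replace the subdisk of
$D'$ bounded by $\bdd E$ with $E$, and push it off $F$. By parity the number
of punctures is unchanged. Repeat until the interior misses $F$.
\end{proof}

\begin{lemma}\label{lem:product}
Let $W$ be a trivial ball, or a collar $P\times I$ in which $K$ is vertical.
A closed connected surface $F$ that lies in $W$ and is incompressible there
either bounds a trivial ball in $W$ or, in the second case, is isotopic to
$P$.
\end{lemma}

\begin{proof}
We have $W_K=R\times I$, where $R$ is a disk, an annulus or $P_K$. This
manifold is irreducible, so we may assume that $F_K$ is not a sphere. By
parity $F_K$ is not a disk, and it is incompressible in the usual sense.
Slide $\bdd F_K$ along the vertical annuli into $R\times\{1\}$. An
incompressible surface in $R\times I$ with boundary in $R\times\{1\}$ is
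parallel to a subsurface of $R\times\{1\}$ \cite[Corollary 3.2]{Wa1}. Each
boundary curve of our subsurface encircles a single puncture. So it is an
annulus around one puncture or, in the second case, a copy of $P_K$. These
give the two conclusions.
\end{proof}

\begin{defin}
A {\em $K$-handlebody} is a handlebody in $M$ that either meets $K$ in a
possibly empty collection of boundary parallel arcs or contains $K$ as a
core. A {\em $K$-Heegaard surface} is a surface that cuts $M$ into two
$K$-handlebodies. Thus it is a bridge surface for $K$ or a Heegaard surface
for $M_K$.

Let $W$ be $M$ or a $K$-handlebody. A closed connected surface in its
interior is {\em c-essential} in $W$ if it is c-incompressible in $W$ and
bounds no trivial ball in $W$.
\end{defin}

A $K$-handlebody is cut into trivial balls by a system of disjoint small
disks, and these can be chosen unpunctured unless $K$ is a core. Since $K$
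is nontrivial, a $K$-Heegaard surface $Q$ is not a small sphere. Hence it
has c-disks on both sides, and $\chi(Q_K)\leq 0$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item If $F$ is c-essential in $W$, then surgery along a small disk in $W$
leaves a c-essential component.
\item No surface is c-essential in a $K$-handlebody.
\item No $K$-Heegaard surface lies in a trivial ball.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:product}, a c-essential surface does not lie in a trivial
ball in $W$.

(1) The boundary of the disk is inessential, so surgery splits off a small
sphere. Either this sphere is c-essential, or it bounds a trivial ball and a
swap carries $F$ to the other component.

(2) Let $\Delta$ be a system of disks as above. Given a c-essential surface,
repeatedly surger along an innermost subdisk of $\Delta$ and keep a
c-essential component. The final surface misses $\Delta$, so it lies in a
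trivial ball, which is impossible.

(3) Suppose $Q$ lies in the interior of a trivial ball $\beta$. By (2),
$\bdd\beta$ bounds a trivial ball disjoint from $Q$. Then $M$ is the union
of these two balls, and $K$ is trivial.
\end{proof}

\section{Level curves and the curve complex}\label{sec:levels}

Let $A$ and $B$ be the two sides of $P$. The {\em curve complex} of $P_K$
has a vertex for each isotopy class of essential curves and an edge for each
pair of classes that can be realized disjointly. We write $d$ for its path
metric. Let $\mcA$ and $\mcB$ be the sets of vertices that bound compressing
disks in $A$ and in $B$. By definition $d(K,P)=d(\mcA,\mcB)$.

We work with a collar $P\times[0,1]$ in which $K$ is vertical. The {\em
level} $P_t=P\times\{t\}$ has $A_t$ below it and $B_t$ above it. We identify
curves in a level with their projections to $P$.

\begin{defin}\label{def:admissible}
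A closed surface $F$ is {\em admissible} if
\begin{enumerate}
\item[(a)] it has no puncture in $P\times[0,1]$;
\item[(b)] it misses some curve of $\mcA$ in $P_0$ and some curve of $\mcB$
in $P_1$;
\item[(c)] the height function on $F\cap(P\times[0,1])$ has finitely many
critical points, and each level contains either at most two of them, all
nondegenerate, or just one birth--death point.
\end{enumerate}
A level $P_t$ is {\em regular} if $0<t<1$ and $P_t$ is transverse to $F$.
\end{defin}

Given a small disk $D$, choose a {\em center} in its interior, taking the
puncture if there is one. Radial contraction, cut off outside a neighborhood
of $D$, is an isotopy of $M$ that fixes $K$ pointwise and carries $D$ into
any prescribed neighborhood of the center. We call this {\em shrinking} $D$.

\begin{rmk}\label{rmk:collar}
Let $V\subset M$ be finite and let $Z$ be a finite union of compact
surfaces. After an isotopy of $P$ we can choose the collar so that it misses
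$V$ and so that $Z$ satisfies (b). To do this, move $P$ off $V$ and take a
thin collar. Choose compressing disks in $A_0$ and $B_1$ that miss $V$, and
shrink them toward centers outside $Z$, carrying the collar along. In
particular, any closed surface can be isotoped to be admissible.
\end{rmk}

\begin{lemma}\label{lem:step}
Let $F$ be admissible, and let $P_t$ and $P_{t'}$, $t<t'$, be regular levels
with at most one critical level between them. Let $c\subset F\cap P_t$ and
$c'\subset F\cap P_{t'}$ be curves that are essential in $P$, with
$d(c,c')\geq 2$. Then
\begin{enumerate}
\item $d(c,c')=2$;
\item $c$ and $c'$ lie in one component $G$ of $F\cap(P\times[t,t'])$, we
have $\chi(G)=-2$, and no curve of $\bdd G$ bounds an unpunctured disk in
$P$;
\item if $c$ and another component of $F\cap P_t$ both belong to $\mcA$,
then $d(\mcA,c')\leq 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $C=F\cap P_t$. A birth--death point changes the level curves by an
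isotopy, a local extremum creates or removes a curve bounding an unpunctured
disk, and a saddle performs a band move. So, apart from such trivial curves,
$F\cap P_{t'}$ is obtained from $C$ by band moves along at most two disjoint
arcs in $P_K$ whose interiors miss $C$. A transverse orientation of $F$
gives each curve of $C$ a positive and a negative side, and the two ends of
an arc are attached on sides of the same sign.

A curve of $C$ that has arcs attached on at most one side can be pushed to
its other side, and then it misses $c'$. Hence there are two arcs, attached
on opposite sides of $c$. Also $c'$ is one of the curves produced by the
band moves, since the untouched curves miss $c$. So the component $G$ that
contains $c$ contains $c'$ and both saddles, and $\chi(G)=-2$.

{\bf Case 1:} Both arcs join $c$ to the same curve $e\neq c$.

The band moves produce two curves, each running once along each arc. Each of
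them crosses $c$ once and $e$ once. So all four curves of $\bdd G$ are
nonseparating, which gives (2). Isotope $c'$ to meet $c$ in one point, and
let $\gamma$ be the boundary of a neighborhood of $c\cup c'$ in $P_K$. It
has a one-holed torus on one side and at least two punctures on the other,
so it is essential. This gives (1). If $c$ bounds a disk in $A_K$, then
$\gamma$ bounds the band sum of two copies of that disk along $c'$. This
gives (3).

{\bf Case 2:} $c$ is the only curve of $C$ that meets both arcs.

Every other curve of $C$ can be pushed off $c'$, which gives (3). Let
$R\subset P_K$ be a regular neighborhood of the arcs and the curves they
meet. It consists of two pairs of pants glued along $c$, so it is a
four-holed sphere. It contains $c'$, and projection gives a homotopy
equivalence $G\to R$.

Since $c$ is essential, a small disk in $P$ bounded by a curve of $\bdd R$
lies outside $R$. As $P$ is not a sphere with at most four punctures, some
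curve of $\bdd R$ is essential, which gives (1). No curve of $\bdd R$ bounds
an unpunctured disk, for then $c$ and $c'$ would lie in a pair of pants in
$P_K$ and could be made disjoint. So $R$, and hence $G$, is
$\pi_1$-injective in $P_K$. This gives (2).
\end{proof}

\section{Bounds on distance given by a surface that meets every level}
\label{sec:count}

Let $F$ be admissible and let $T$ be a finite set of regular levels. In each
level of $T$, take the curves of $F$ that are inessential in that level, and
surger $F$ along the small disks they bound there, innermost first. Call the
result $F(T)$. The surgeries take place in arbitrarily thin disjoint
neighborhoods of the levels, so the order of the levels does not matter. The
surface $F(T)$ meets a level of $T$ in exactly those curves of $F$ that are
essential in the level.

\begin{prop}\label{prop:count}
Let $F$ be connected and admissible, and suppose that
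$d(K,P)>\max\{2,\,2-\chi(F_K)\}$. Then there is a finite set $T$ of regular
levels such that each component of $F(T)$ misses some level of $T$.
\end{prop}

\begin{proof}
Let $T$ consist of regular levels at heights $t_0<\dots<t_m$, with at most
one critical level between consecutive ones. Take $t_0$ so close to $0$ that
$F\cap P_{t_0}$ misses a curve of $\mcA$, and $t_m$ so close to $1$ that
$F\cap P_{t_m}$ misses a curve of $\mcB$. Suppose that a component $S$ of
$F(T)$ meets every level of $T$. Put
$$C_i=S\cap P_{t_i},\qquad a_i=-\chi(S_K\cap A_{t_i}),\qquad
b_i=-\chi(S_K\cap B_{t_i}).$$
By \eqref{eq:chi}, $a_i+b_i=-\chi(S_K)\leq-\chi(F_K)$.

The curves of $C_i$ are essential in $P$, so they are not null-homotopic in
$P_K\times[0,1]$. Hence each component of the part of $S_K$ between two
levels of $T$ has $\chi\leq 0$, and $a_i$ is nondecreasing in $i$. A
component $G$ as in Lemma \ref{lem:step}(2) is capped off only by punctured
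disks, so it still contributes $-2$. Thus for all curves $c\subset C_i$ and
$c'\subset C_{i+1}$,
\begin{equation}\label{eq:step}
d(c,c')\leq 2,\quad\text{with equality only if } a_{i+1}\geq a_i+2.
\end{equation}

Call $i$ {\em low} if some component of $S\cap A_{t_i}$ is an unpunctured
disk, and {\em high} if some component of $S\cap B_{t_i}$ is. Then $C_i$
contains a curve of $\mcA$ or of $\mcB$ respectively. Since $d(K,P)\geq 3$,
the index $m$ is not low and $0$ is not high. Let $p$ be the least index
that is not low and $q$ the greatest that is not high. If $q<p$, then $q$ is
low and $q+1$ is high, and \eqref{eq:step} gives $d(K,P)\leq 2$. So
$p\leq q$.

{\bf Claim 1:} Every curve of $C_p$ is within $1+a_p$ of $\mcA$, and every
curve of $C_q$ is within $1+b_q$ of $\mcB$.

By symmetry it suffices to consider a curve $c'\subset C_p$. As $p$ is not
low, $a_p\geq 0$, so we may assume $d(\mcA,c')\geq 2$. Then $p>0$, and some
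curve $c\subset C_{p-1}$ bounds an unpunctured disk component of $S\cap
A_{t_{p-1}}$. By Lemma \ref{lem:step}(3) there is no second such component,
so $a_{p-1}\geq-1$. By \eqref{eq:step}, $d(c,c')=2$ and $a_p\geq 1$. Hence
$d(\mcA,c')=2\leq 1+a_p$.

{\bf Claim 2:} Some curve of $C_p$ is within $a_q-a_p$ of some curve of
$C_q$.

Divide $p,\dots,q$ into maximal runs on which $a_i$ is constant. For each
run $i,\dots,j$, some vertex of the curve complex occurs in both $C_i$ and
$C_j$. This is clear if $i=j$. If $i<j$, then since $S$ is connected, some
component of $S\cap(P\times[t_i,t_j])$ meets both levels. As $a_i=a_j$, this
component is an unpunctured annulus. Its boundary curves are homotopic in
$P_K$, hence isotopic. By \eqref{eq:step}, the distance between the vertices
chosen for consecutive runs is at most the increase in $a_i$ from one run to
the next. Summing proves the claim.

The two claims give the contradiction
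$$d(K,P)\leq(1+a_p)+(a_q-a_p)+(1+b_q)\leq 2-\chi(F_K).$$
\end{proof}

We obtain a form of the bound of Bachman and Schleimer \cite{BS}; compare
\cite[Theorem 5.7]{To1}.

\begin{cor}\label{cor:essential}
Let $F\subset M$ be a closed connected incompressible surface, and suppose
that $d(K,P)>\max\{2,\,2-\chi(F_K)\}$. Then $F$ bounds a trivial ball or a
regular neighborhood of $K$. In particular, if $d(K,P)\geq 3$, then every
small sphere bounds a trivial ball.
\end{cor}

\begin{proof}
First, no surface satisfying this inequality is c-essential. Otherwise make
it admissible and apply Proposition \ref{prop:count}. By Lemma
\ref{lem:basic}(1), some component of the surgered surface is c-essential.
It misses a level, which contradicts Lemma \ref{lem:basic}(2).

Now surger $F$ along cut disks until there are none. The process ends, since
each step either lowers genus or splits a component into two of larger, but
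still negative, Euler characteristic. By Remark \ref{rmk:cut} the result is
c-incompressible, and by Lemma \ref{lem:innermost} so is each component. By
\eqref{eq:chi} and the first paragraph, each component bounds a trivial
ball. If no surgery was needed, we are done.

Otherwise the last surgery was along an essential curve and left only small
spheres. So it was performed on an unpunctured torus. Surgery along a cut
disk leaves only punctured components, so this torus is $F$. Thus $F$ is
obtained from the boundary of a trivial ball by tubing along one of the two
arcs of $K$. The inner arc would make $F$ compressible, and the outer arc
gives $\bdd N(K)$.
\end{proof}

\section{Shrinking c-disks}\label{sec:shrink}

In this section and the next we assume that $d(K,P)\geq 3$. By Corollary
\ref{cor:essential} and Lemma \ref{lem:basic}(3), surgery on a $K$-Heegaard
surface along a small disk with inessential boundary is then always realized
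by a swap, once the small sphere is discarded.

The proof of the next lemma is Johnson's argument from \cite[Section 4]{TT}.

\begin{lemma}\label{lem:shrink}
Let $S$ be a closed connected surface with sides $X$ and $Y$ and with
c-disks $D_X\subset X$ and $D_Y\subset Y$. Assume that $S$ is c-weakly
incompressible, or that it is weakly incompressible and $D_X$, $D_Y$ are
compressing disks. Let $\Delta$ be a union of disjoint unpunctured disks
whose boundaries miss $S\cup D_X\cup D_Y$. Then an isotopy supported near
$S\cup D_X\cup D_Y$ makes $S$ transverse to $\Delta$, with every curve of
$S\cap\Delta$ inessential in $S$.
\end{lemma}

\begin{proof}
By general position we may choose centers for $D_X$ and $D_Y$ off $\Delta$.
The reverse of shrinking $D_X$, followed by shrinking $D_Y$, moves $S$ from
a position where $D_X$ misses $\Delta$ to one where $D_Y$ does. Generically
$S$ is transverse to $\Delta$ except at finitely many times, at each of
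which there is one nondegenerate tangency.

Suppose that at every transverse time some curve of $S\cap\Delta$ is
essential in $S$. By Lemma \ref{lem:innermost}, at every such time some
curve of $S\cap\Delta$ bounds a compressing disk for $S$. The curves just
before and just after a single tangency can be made disjoint in $S_K$, so
all these disks lie on the same side of $S$. At the start their boundaries
miss $\bdd D_X$, so that side is $X$. At the end their boundaries miss $\bdd
D_Y$, so it is $Y$. This is a contradiction.
\end{proof}

We deduce a fact that was proved in \cite[Lemma 3.6]{ST2}.

\begin{lemma}\label{lem:side}
Let $Q$ be a c-weakly incompressible $K$-Heegaard surface with sides $X$ and
$Y$. If a level $P_t$ lies in the interior of $X$, then every c-disk for $Q$
in $X$ meets $P_t$.
\end{lemma}

\begin{proof}
The side $Y$ is connected and misses $P_t$, so we may assume $Y\subset B_t$.
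Suppose a c-disk $D_X\subset X$ misses $P_t$. Then it also lies in $B_t$.
Apply Lemma \ref{lem:shrink} to $D_X$, any c-disk $D_Y\subset Y$, and a
system $\Delta$ of unpunctured disks cutting $B_t$ into trivial balls.
Afterwards $Q$ still lies in $B_t$, and swaps along innermost subdisks of
$\Delta$ carry it into $B_t-\Delta$. This contradicts Lemma
\ref{lem:basic}(3).
\end{proof}

\section{Bounds on distance given by a c-weakly incompressible surface}
\label{sec:labels}

Let $Q$ be an admissible c-weakly incompressible $K$-Heegaard surface with
sides $X$ and $Y$. Call a regular level $P_t$ {\em clean} if every curve of
$Q\cap P_t$ that is inessential in $P_t$ is inessential in $Q$. If $T$ is a
finite set of clean levels, then $Q(T)$ consists of small spheres and one
other component $Q^T$, which is obtained from $Q$ by swaps. The swaps carry
$X$ and $Y$ to the sides $X^T$ and $Y^T$ of $Q^T$. These sides are
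determined by the transverse orientation that $Q^T$ inherits from $Q$, so
they do not depend on the order of the levels.

We give the position of $Q$ each of the following labels that applies.
\begin{itemize}
\item Label $X$ (resp.\ $Y$): for some regular level $P_t$, a curve of
$Q\cap P_t$ is inessential in $P_t$ and bounds a c-disk for $Q$ in $X$
(resp.\ $Y$).
\item Label $x$ (resp.\ $y$): for some finite set $T$ of clean levels, a
level of $T$ lies in the interior of $Y^T$ (resp.\ $X^T$).
\end{itemize}

\begin{lemma}\label{lem:nolabel}
If there is no label, then $d(K,P)\leq 2-\chi(Q_K)$.
\end{lemma}

\begin{proof}
Since the labels $X$ and $Y$ are absent, Lemma \ref{lem:innermost} shows
that every regular level is clean. If $d(K,P)>2-\chi(Q_K)$, then Proposition
\ref{prop:count} gives a set $T$ such that $Q^T$ misses a level of $T$. This
gives a label $x$ or $y$.
\end{proof}

\begin{lemma}\label{lem:mixed}
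Suppose that the label $X$ occurs, or that some c-disk in $X$ misses
$P\times[0,1]$. Then neither $Y$ nor $y$ occurs. The same holds with the
sides exchanged.
\end{lemma}

\begin{proof}
In both cases there is a curve $c\subset Q$ that bounds a c-disk in $X$ and
also bounds a small disk $D$ that meets $Q$ in circles. The disk $D$ lies
either in a regular level that is not clean or outside the collar. Every
curve of $Q$ in a regular level is equal to $c$ or disjoint from it. So
c-weak incompressibility excludes the label $Y$.

Suppose a level $P_t$ of $T$ lies in the interior of $X^T$. The disk $D$
misses all levels of $T$, so we may assume that it misses the neighborhoods
in which the surgeries are done. Being essential, $c$ lies in none of the
disks of $Q$ moved by the swaps. Hence $c$ lies on $Q^T$ and bounds a c-disk
in $X^T$. Apply Lemma \ref{lem:innermost} to $D$ and $Q^T$. It gives a
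c-disk for $Q^T$ that misses $P_t$ and whose boundary is equal to $c$ or
disjoint from it. By c-weak incompressibility this disk lies in $X^T$,
contrary to Lemma \ref{lem:side}.
\end{proof}

\begin{lemma}\label{lem:both}
If both $x$ and $y$ occur, then $Q$ is isotopic to $P$.
\end{lemma}

\begin{proof}
Let $P_t\subset Y^T$ and $P_{t'}\subset X^{T'}$ give the labels, and put
$U=T\cup T'$. We obtain $Q^U$ from $Q^T$ by swaps along disks in the levels
of $U-T$. The ball of each swap has boundary disjoint from $P_t$, and by
Lemma \ref{lem:basic}(3) it does not contain $P_t$. So it misses $P_t$, and
$P_t$ lies in the interior of $Y^U$. In the same way $P_{t'}$ lies in the
interior of $X^U$.

Thus the connected surface $Q^U$ separates these two levels, and so lies in
the product between them. By Lemma \ref{lem:side} it has no c-disk in this
product on either side. By Lemma \ref{lem:product} it is isotopic to $P$.
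\end{proof}

\begin{thm}\label{thm:key}
A c-weakly incompressible $K$-Heegaard surface $Q$ either is isotopic to $P$
or satisfies $d(K,P)\leq 2-\chi(Q_K)$.
\end{thm}

\begin{proof}
Since $\chi(Q_K)\leq 0$, nothing is lost by the assumption $d(K,P)\geq 3$.
Choose c-disks $D_X\subset X$ and $D_Y\subset Y$ and centers for them.
Choose the collar by Remark \ref{rmk:collar}, where $Z=Q\cup D_X\cup D_Y$
and $V$ consists of the two centers and the punctures of $Q$. The reverse of
shrinking $D_X$, followed by shrinking $D_Y$, is an isotopy $Q_s$, $0\leq
s\leq 1$. At $s=0$ a c-disk on the $X$ side misses the collar, and at $s=1$
one on the $Y$ side does. The isotopy fixes $K$ and is supported near
$D_X\cup D_Y$, so every $Q_s$ satisfies (a) and (b) of Definition
\ref{def:admissible}.

Extend the height function smoothly over $M$. Its restrictions to the $Q_s$
form a path of functions on a closed surface. By \cite{Ce}, after an
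arbitrarily small perturbation of such a path, all its functions are Morse
with distinct critical values, except for finitely many. Each exception has
either one birth--death point or one pair of critical points with the same
value, and no other degeneracy. Near the collar we realize this perturbation
by moving $Q_s$ slightly in the vertical direction. The properties already
arranged persist, and now every $Q_s$ is admissible.

Let $I_X$ be the set of $s$ for which $Q_s$ has a label $X$ or $x$, and
define $I_Y$ likewise. These sets are open in $[0,1]$. Indeed, a label of
$Q_s$ involves only finitely many levels, all transverse to $Q_s$. For $s'$
near $s$, an isotopy preserving these levels carries $Q_s$ to $Q_{s'}$.

Suppose $Q$ is not isotopic to $P$. By Lemmas \ref{lem:mixed} and
\ref{lem:both}, $I_X$ and $I_Y$ are disjoint. By Lemma \ref{lem:mixed},
$0\notin I_Y$ and $1\notin I_X$. As $[0,1]$ is connected, some $s$ belongs
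to neither set, and Lemma \ref{lem:nolabel} applies to $Q_s$.
\end{proof}

\section{Main result}\label{sec:main}

Three operations turn a $K$-Heegaard surface $Q$ into another. {\em
Stabilization} adds a trivial handle in a ball that misses $K$. {\em
Meridional stabilization} tubes $Q$ along one of the arcs into which it cuts
$K$. We allow this when $Q$ has only two punctures, and the result is then a
Heegaard surface for $M_K$. {\em Perturbation} introduces a canceling
maximum and minimum of $K$ next to a puncture. None of the operations raises
$\chi(Q_K)$, and each raises the pair $(\mathrm{genus}(Q),|Q\cap K|)$ in the
lexicographic order.

\begin{defin}
We call $Q$ {\em equivalent} to $P$ if a possibly empty sequence of these
operations turns $P$ into a surface isotopic to $Q$.
\end{defin}

A $K$-Heegaard surface is a stabilization exactly when two compressing disks
on opposite sides meet in one point. It is a meridional stabilization
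exactly when a cut disk and a compressing disk on opposite sides meet in one
point. See \cite[Section 3]{ST3}, where the second statement is proved for
bridge surfaces. The same proof applies when $K$ is a core of one side $X$.
In that case an outermost arc argument shows that any cut disk is a meridian
disk of a solid torus summand of $X$ with core $K$. So cutting $X$ along it
leaves a $K$-handlebody, and the compressing disk becomes a bridge disk on
the other side.

We need two further constructions. Let $Q'$ be a Heegaard surface for $M_K$,
let $L$ be a vertical annulus joining $K$ to a curve on $Q'$, and let $\tau$
be a spanning arc of $L$. Pushing a finger of $Q'$ along $\tau$ and across
$K$ gives a twice punctured bridge surface, with respect to which $K$ is
called {\em removable} \cite[Section 3]{ST3}. Tubing $Q'$ to $\bdd N(K)$
along $\tau$ gives a {\em boundary stabilization} of $Q'$. A boundary
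stabilization is a meridional stabilization, because a meridian disk of
$N(K)$ meets the disk $L_K-N(\tau)$ in one point.

In the following quoted results, a closed connected surface $F$ is {\em
essential} if it is incompressible and $F_K$ is neither boundary parallel in
$M_K$ nor the boundary of a ball in $M_K$.

\begin{thm}\label{thm:quoted}
\begin{enumerate}
\item {\em (Tomova \cite{To2})} Let $Q$ be a c-strongly compressible bridge
surface for $K$. Then $Q$ is a stabilization, a meridional stabilization or
a perturbation, or $K$ is removable with respect to $Q$, or there is an
essential surface $F$ with $\chi(F_K)\geq\chi(Q_K)$.
\item {\em (Casson--Gordon \cite{CG}, Moriah \cite[Section 4]{Mo})} Suppose
$M_K$ is irreducible and is not a solid torus. Let $Q$ be a Heegaard surface
for $M_K$ with disjoint compressing disks on opposite sides. Then $Q$ is a
stabilization or a boundary stabilization, or there is an essential surface
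$F\subset M_K$ with $\chi(F)\geq\chi(Q)$.
\end{enumerate}
\end{thm}

In (2) the surface $F$ arises by compressing $Q$, and we have used that a
reducible splitting of $M_K$ is stabilized \cite{Wa2}. Since (2) says
nothing about cut disks, we supplement it as follows.

\begin{lemma}\label{lem:exterior}
Let $Q$ be a c-strongly compressible Heegaard surface for $M_K$, and suppose
$d(K,P)>2-\chi(Q)$. Then $Q$ is a stabilization or a meridional
stabilization.
\end{lemma}

\begin{proof}
We have $d(K,P)\geq 3$, so $M_K$ is irreducible by Corollary
\ref{cor:essential}. It is not a solid torus. Otherwise $\bdd N(K)$ would be
a $K$-Heegaard torus, c-weakly incompressible by parity, and Theorem
\ref{thm:key} would give $d(K,P)\leq 2$. So $Q$ has genus at least 2. If $Q$
has disjoint compressing disks on opposite sides, we are done by Theorem
\ref{thm:quoted}(2) and Corollary \ref{cor:essential}. Assume it does not.

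Let $X$ be the side containing $K$. Some cut disk $D\subset X$ misses a
compressing disk $E\subset Y$. As $K$ crosses $D$ once, $D$ does not
separate $X$, and surgery along $D$ gives a connected surface $S$. This
surface has a compressing disk in the $K$-handlebody $X-N(D)$, and by parity
$E$ is a compressing disk on the other side. By Remark \ref{rmk:cut}, $S$ is
weakly incompressible.

Compress $S$ as often as possible into $Y\cup N(D)$, and call the result
$F$. Push $S$ slightly into $X$, so that it lies on the other side of $F$
together with a compressing disk on each of its sides. We claim that $F$ is
incompressible. If it has a compressing disk, apply Lemma \ref{lem:shrink}
to $S$ and that disk, and then Lemma \ref{lem:innermost} to $F\cup S$. This
gives a compressing disk for $F$ that misses $S$. By maximality it lies
between $F$ and $S$. But in $M_K$ that region is $F_K\times I$ with
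1-handles attached, so $F_K$ is $\pi_1$-injective in it. This proves the
claim.

The compressions cut $Y$ into handlebodies. Let $H$ be the one that contains
$\bdd D$, and put $W=H\cup N(D)$, so that $W_K\cong H$. The surface $\bdd W$
has two punctures in all. Each of its components is punctured, and is
incompressible by the claim and Lemma \ref{lem:innermost}. By \eqref{eq:chi}
and Corollary \ref{cor:essential}, $\bdd W$ is a single sphere bounding a
trivial ball. Hence $H$ is a solid torus. The ball is not the complement of
$W$, for then $M_K\cong W_K$ would be a solid torus. So $W$ is a ball, and
$\bdd D$ meets a meridian disk of $H$ in one point. We can take this
meridian disk to have boundary in $Q$, so $Q$ is a meridional stabilization.
\end{proof}

\begin{thm}\label{thm:main}
Let $Q$ be a bridge surface for $K$ or a Heegaard surface for $M_K$. Then
$Q$ is equivalent to $P$, or $d(K,P)\leq 2-\chi(Q_K)$.
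\end{thm}

\begin{proof}
Assume $d(K,P)>2-\chi(Q_K)$, and induct on $(\mathrm{genus}(Q),|Q\cap K|)$.
If $Q$ is obtained from another $K$-Heegaard surface by one of the three
operations, then that surface is equivalent to $P$ by induction, and so is
$Q$. If $Q$ is c-weakly incompressible, it is isotopic to $P$ by Theorem
\ref{thm:key}. By Theorem \ref{thm:quoted}(1), Corollary \ref{cor:essential}
and Lemma \ref{lem:exterior}, the only remaining possibility is that $Q$ is
a bridge surface with respect to which $K$ is removable. We show that $Q$ is
then a stabilization, by a variant of \cite[Lemma 3.4]{ST3}.

Let $Q'$, $L$ and $\tau$ be as in the definition of removable. By induction
$Q'$ is equivalent to $P$. As $Q'$ has no punctures, the sequence leading
from $P$ to $Q'$ contains a meridional stabilization followed only by
stabilizations, and these can be performed anywhere on the surface. So $Q'$
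has a cut disk $D$ and a compressing disk $E$, on opposite sides, that meet
in one point.

In general position, $D\cap L$ is a 1-manifold with exactly one endpoint on
$K$. The arc starting there ends on $Q'$, so it spans $L$ and is isotopic in
$L$ to $\tau$. We may therefore assume that $\tau$ lies in $D$ and misses
$E$. The finger move along $\tau$ removes the puncture from $D$. Thus
$D-N(\tau)$ and $E$ are compressing disks for $Q$, on opposite sides, that
meet in one point.
\end{proof}

\begin{cor}
Suppose $d(K,P)>2-\chi(P_K)$. If $Q$ is a bridge surface for $K$ with
$\mathrm{genus}(Q)\leq\mathrm{genus}(P)$ and $|Q\cap K|\leq|P\cap K|$, then
$Q$ is isotopic to $P$.
\end{cor}

\begin{proof}
Since $\chi(Q_K)\geq\chi(P_K)$, Theorem \ref{thm:main} shows that $Q$ is
equivalent to $P$. Each operation raises the pair (genus, number of
punctures), so none is used.
\end{proof}

\end{document}
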